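# Stability of heteroclinic cycles from Boussinesq convection: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podvigina, Castro and Labouriau found when the cycles of a heteroclinic network in $\mathbb R^6$, originating in Boussinesq convection, attract a set of positive measure. We give a short proof of their criterion that works directly with the four-dimensional return map. Stability comes from a Lyapunov function. In the unstable range, a convergent orbit must make one of four linear forms negligible at each return, in a pattern of period at most two, and only a null set of orbits follows such a pattern. We also correct the finite values of the stability indices.

## 1 Introduction

This article gives a new proof of the stability criterion for the heteroclinic cycles $\mathcal C_{123}$ and $\mathcal C_{143}$ of Podvigina, Castro and Labouriau [9, Theorems 4.1 and 4.2]. (Statement numbers and formulas quoted from [9] refer to its arXiv version.) To leading order, both cycles have a return map
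$$(x,y,z)\mapsto\big(F_1|z|^{\beta_1},\ (F_2x+F_3y)|z|^{\beta_2},\ (F_4x+F_5y)|z|^{\beta_2}\big).$$
For $\beta_1>0$, the criterion says that the cycle attracts a set of positive measure if $\beta_2>0$ and $\beta_1+\beta_2>1$. Generically it attracts only a null set if either inequality is reversed.

Return maps have been a standard tool for cycles in symmetric systems since the work of Krupa and Melbourne [3]. For cycles of type Z [7], and for quasi-simple cycles whose global maps are rescaled permutations [2], the return map is monomial. It becomes affine in logarithmic coordinates, and a transition matrix decides stability. In the map above, however, the sums can nearly cancel, so an orbit that is moving away may be thrown back towards the origin. The difficulty is to show that almost no orbit converges by repeating this. Later work [10] gives sufficient conditions for asymptotic stability of networks, and we know of no proof of the present criterion other than that of [9].

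That proof drops one coordinate of the return map and compares the result with a piecewise monomial planar map [9, Section 3.2]. Cancellations are then treated in four parameter regions, each with its own partition of phase space [9, Appendix A]. We keep from [9] the return map and the observation that cancellations are the only obstacle to escape. The rest is replaced by three steps:

- **(a)** A weighted maximum of the coordinates is a Lyapunov function in the stable range.
- **(b)** One inequality forces the cancellations along a convergent orbit to have period at most two. It handles negative $\beta_2$ as well, by reversal of time.
- **(c)** One comparison of two orbits shows that each such pattern is followed by a null set.

Step (c) is a cone argument of the kind used for horseshoes [6]. No planar map or transition matrix is needed, and the fourth coordinate is retained. The values $\beta_2=0$, $\beta_2=-1$ and $\beta_1-\beta_2=1$, which separate the four regions of [9], are also covered.

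Our setting is that of [9]: the dynamics is described by linearised local flows and linear global maps, with generic coefficients. Two points need care. Genericity cannot be omitted (Remark 4.2), and the finite stability indices printed in [9] need correction (Remark 4.3).

Section 2 fixes the terminology. Section 3 carries out steps (a) to (c). Section 4 deduces the criterion, which is Theorem 4.1, and its consequences for the network. Section 5 concludes.

## 2 Background

Let $X$ be a compact invariant set and $\ell$ the Lebesgue measure. The basin $\mathcal B_\delta(X)$ consists of the points whose forward trajectories stay within distance $\delta$ of $X$ and converge to $X$. Write $N_\varepsilon(X)$ for the $\varepsilon$-neighbourhood of $X$.

**Definition 2.1** ([5, 7]). The set $X$ is

- *completely unstable* (c.u.) if $\ell(\mathcal B_\delta(X))=0$ for some $\delta>0$;
- *fragmentarily asymptotically stable* (f.a.s.) if it is not c.u.;
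- *essentially asymptotically stable* (e.a.s.) if the fraction of $N_\varepsilon(X)$ outside $\mathcal B_\delta(X)$ tends to zero as $\varepsilon\to0$ and then $\delta\to0$.

**Definition 2.2** ([8]). Let $S_{\varepsilon,\delta}$ be the fraction of the $\varepsilon$-ball about a point of $X$ that lies in $\mathcal B_\delta(X)$. With $\ln0=-\infty$, the *stability index* at this point is
$$\sigma=\lim_{\delta\to0}\lim_{\varepsilon\to0}\frac{\ln(1-S_{\varepsilon,\delta})}{\ln\varepsilon}-\lim_{\delta\to0}\lim_{\varepsilon\to0}\frac{\ln S_{\varepsilon,\delta}}{\ln\varepsilon}.$$

The index is constant along a connection $\kappa$ and can be computed in a cross-section [8, Theorems 2.2 and 2.4]. We denote it by $\sigma(\kappa)$ and use cubes instead of balls.

Suppose that $X$ consists of finitely many hyperbolic equilibria and connecting trajectories. As $\varepsilon\to0$, the part of $N_\varepsilon(X)$ within distance $r$ of the equilibria has relative measure $O(r)$. The flow carries the rest to the cross-sections in bounded time. This gives the following test (compare Lohse [4, Theorem 3.1]).

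**(E)** *If $S_{\varepsilon,\delta}\to1$ as $\varepsilon\to0$ on a section to each connection, for all small $\delta$, then $X$ is e.a.s. If $\lim_{\delta\to0}\limsup_{\varepsilon\to0}S_{\varepsilon,\delta}=0$ on one section, then $X$ is not e.a.s.*

In particular, $X$ is e.a.s. if all its indices are positive, and is not if one is negative.

As in [9], all statements about cycles refer to the usual model of the nearby dynamics. The flow near each equilibrium is linear, the stable radial direction is ignored, and the global maps along connections are linear and invertible. Apart from the null set of stable manifolds, a trajectory stays near a cycle and converges to it exactly when its successive crossings of the sections are small and tend to zero.

We write $p\lesssim q$ if $p\le Kq$ for a constant $K$, and $p\asymp q$ if $p\lesssim q\lesssim p$.

## 3 Stability results

### 3.1 Stability of the fixed point

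Let $\beta_0,\beta_1>0$ and $\beta_2\in\mathbb R$. Let $f_0,f_1,f_2$ be smooth functions without zeros on $[-\frac12,\frac12]$, and let $M$ be an invertible $2\times2$ matrix. For $z\ne0$ and $|s|<\frac12$, define $g(x,y,z,s)=(x',y',z',s')$ by
$$x'=f_1(s)|z|^{\beta_1},\qquad \begin{pmatrix}y'\\z'\end{pmatrix}=f_2(s)|z|^{\beta_2}M\begin{pmatrix}x\\y\end{pmatrix},\qquad s'=f_0(s)|z|^{\beta_0}.\tag{1}$$
The $f_i$ and $M$ may depend on the sign of $z$. We assume that $g$ is a local diffeomorphism, as return maps are, so that preimages of null sets are null. In particular, the orbits that hit $z=0$ form a null set, which we disregard.

**Theorem 3.1.**

*(i) If $\beta_2>0$ and $\beta_1+\beta_2>1$, then the origin is asymptotically stable for $g$.*

*(ii) Suppose that $M$ has no zero entry. If $\beta_2<0$ or $\beta_1+\beta_2<1$, then the points whose orbits converge to the origin form a null set.*

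*Proof of (i).* Choose $\alpha$ with $\max\{0,1-\beta_2\}<\alpha<\min\{1,\beta_1\}$, and put
$$V=\max\{|x|^{1/\alpha},|y|^{1/\alpha},|z|\}.$$
For $V\le1$ we have $|x'|\lesssim V^{\beta_1}$ and $|y'|,|z'|\lesssim V^{\alpha+\beta_2}$. Hence $V\circ g\lesssim V^\gamma$, where $\gamma=\min\{\beta_1/\alpha,\alpha+\beta_2\}>1$. So near the origin $V$ is at least halved at each step, and $|s'|\lesssim V^{\beta_0}$. ∎

The rest of this section proves (ii), so $M$ has no zero entry from now on.

### 3.2 Patterns of cancellation

An orbit of $g$ satisfies
$$|x_{n+1}|\asymp|z_n|^{\beta_1},\qquad \begin{pmatrix}y_{n+1}\\z_{n+1}\end{pmatrix}=\tau_nM_n\begin{pmatrix}x_n\\y_n\end{pmatrix},\qquad|\tau_n|\asymp|z_n|^{\beta_2},\tag{2}$$
where $M_n$ ranges over a finite set of invertible matrices without zero entries. Put
$$\theta=\beta_1-\beta_2,\qquad v_n=\max\{|x_n|,|y_n|\},\qquad w_n=\max\{|y_n|,|z_n|\}.$$
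Then
$$w_{n+1}\asymp v_n|z_n|^{\beta_2}.\tag{3}$$
We call
$$t_n^1=x_n,\qquad t_n^2=y_n,\qquad t_n^3=y_{n+1}/\tau_n,\qquad t_n^4=z_{n+1}/\tau_n$$
the *terms* of step $n$. They are pairwise independent linear forms in $(x_n,y_n)$. So there is $\eta_0\in(0,1)$ such that
$$|t_n^i|\le\eta_0v_n\quad\Longrightarrow\quad|t_n^k|\asymp v_n\ \text{ for all }k\ne i.\tag{4}$$
A sequence has *pattern* $(i,j)$ if $t_n^i=o(v_n)$ along one parity class of $n$ and $t_n^j=o(v_n)$ along the other.

**Lemma 3.2.** *Let $\beta_2>0$ and $\theta<1$. Let $(x_n,y_n,z_n)$, with $x_nz_n\neq0$, be indexed by the positive integers or by the negative integers. Suppose that it satisfies (2) and tends to zero as $|n|\to\infty$. Then it has pattern $(2,2)$, $(4,2)$ or $(4,4)$. If $\theta\le0$, the pattern is $(2,2)$.*

*Proof.* Put $r_n=w_n/|x_n|$. By (2) and (3),
$$r_{n+1}\asymp v_n|z_n|^{-\theta}.\tag{5}$$
If $\theta\le0$ then $r_n\to0$, which gives pattern $(2,2)$.

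Let $0<\theta<1$. Insert $v_{n+1}\le w_{n+1}+|x_{n+1}|$ in (5), taken one step later, and use (2) and (3) to evaluate $|x_{n+1}|/w_{n+1}^\theta$. This gives
$$r_{n+2}\lesssim\left[w_{n+1}^{1-\theta}+|z_n|^{\beta_2(1-\theta)}\left(\frac{|z_n|}{v_n}\right)^{\theta}\right]\left(\frac{w_{n+1}}{|z_{n+1}|}\right)^{\theta}.\tag{6}$$
The bracket tends to zero along any set of indices on which $|z_n|\lesssim v_n$.

Call $n$ *dominant* if $r_n\le\eta_0$. For such $n$ we have $|z_n|\le v_n$, and $|y_{n+1}|\asymp|z_{n+1}|$ by (4). So (6) gives $r_{n+2}\to0$ along dominant indices. Thus, for large $|n|$, if $n$ is dominant then so is $n+2$. It follows that, far enough out, dominance depends only on the parity of $n$. Along a dominant parity class $r_n\to0$, so $t_n^2=o(v_n)$.

Next, $|z_n|\lesssim v_n$ for all large $|n|$. Indeed, if $n-1$ is dominant then $|z_n|\asymp|y_n|$. If it is not, then neither is $n+1$, and (5) gives $v_n\gtrsim|z_n|^\theta\ge|z_n|$.

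So along a non-dominant parity class the bracket in (6) tends to zero, while $r_{n+2}>\eta_0$. Hence $z_{n+1}=o(w_{n+1})$, that is, $t_n^4=o(v_n)$. ∎

**Lemma 3.3.** *Let $\beta_2<0$ or $\beta_1+\beta_2<1$. If an orbit of $g$ converges to the origin, then $\theta\ne0$ and the orbit has one of the patterns*
$$(3,1),\quad(3,3),\quad(4,2),\quad(4,4).\tag{7}$$

*Proof.* For $n\ge1$ we have $x_nz_n\ne0$. Since $v_n\to0$, there are infinitely many *peaks*, meaning indices $n$ with $v_n\ge v_k$ for all $k\ge n$.

*Case $\beta_2>0$.* Then $\theta<\beta_1+\beta_2<1$, and by Lemma 3.2 it suffices to exclude $(2,2)$. In that pattern (4) gives $|t_n^4|\asymp|x_n|$, so
$$|x_{n+1}z_{n+1}|\asymp|x_nz_n|\,|z_n|^{\beta_1+\beta_2-1}.$$
Then $|x_nz_n|$ is eventually increasing, which is impossible.

*Case $\beta_2<0$, $\beta_1>1$.* The reversed sequence $(z_{-n},y_{-n},x_{-n})$ satisfies (2) with exponents $1/\beta_1$ and $-\beta_2/\beta_1>0$. Its matrices are the inverses of the original ones with both rows and columns interchanged, so they have no zero entry. The difference of the exponents is $(1+\beta_2)/\beta_1<1$, so Lemma 3.2 applies.

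Up to a common factor, reversal lists the four terms of each step in the opposite order. The original orbit therefore has pattern $(3,3)$, $(3,1)$ or $(1,1)$. In the last of these $|y_{n+1}|\asymp|y_n||z_n|^{\beta_2}$, so $|y_n|$ is eventually increasing, which is impossible.

*Case $\beta_2<0$, $\beta_1\le1$.* Here $v_{n+2}\ge|x_{n+2}|\gtrsim|z_{n+1}|$. So $\max\{v_{n+1},v_{n+2}\}\gtrsim w_{n+1}\asymp v_n|z_n|^{\beta_2}$. This fails at late peaks, so no orbit converges.

*Case $\beta_2=0$, $\beta_1<1$.* Here $|\tau_n|\asymp1$ and $|z_n|\asymp|x_{n+1}|^{1/\beta_1}=o(v_{n+1})$. Say that step $n$ *cancels* if $|t_n^4|\le\eta_0v_n$. At a late peak $n$, both $z_{n+1}$ and $z_{n+2}$ are $o(v_n)$. So step $n$ cancels, $v_{n+1}\ge|y_{n+1}|\asymp v_n$, and step $n+1$ cancels too.

Whenever steps $n$ and $n+1$ cancel, (4) gives $v_{n+1}\asymp|y_{n+1}|\asymp|y_n|\lesssim v_{n-1}$. Hence $z_n=o(v_{n-1})$, and for large $n$ step $n-1$ also cancels. By backward induction from the peaks, all late steps cancel. The same estimate then gives pattern $(4,4)$. ∎

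### 3.3 Measure of a pattern

**Lemma 3.4.** *Let $\theta\ne0$ and let $(i,j)$ be one of the pairs (7). Let $E$ be the set of points whose orbits satisfy, for all $n\ge0$,*
$$|s_n|\le\eta,\qquad|t_n^i|\le\eta v_n\ \ (n\text{ even}),\qquad|t_n^j|\le\eta v_n\ \ (n\text{ odd}).$$
*If $\eta>0$ is small enough, then $\ell(E)=0$.*

*Proof.* Take two points of $E$ with the same $x_0,z_0,s_0$, and mark the second orbit by a tilde. Suppose that corresponding coordinates have the same sign ($+$, $-$ or $0$) for $0\le n\le2N$. Put $X_n=\ln(x_n/\tilde x_n)$, and define $Y_n,Z_n,S_n$ likewise, with $\ln(0/0)=0$. Let
$$D_n=\max_{0\le k\le n}\max\{|X_k|,|Y_k|,|Z_k|,|S_k|\},\qquad e_n=\eta\min\{1,D_n\}.$$
All constants below are independent of $\eta\le\eta_0$, of $N$ and of the two points.

*One step.* Numbers of the same sign satisfy
$$|p-\tilde p|\le\max\{|p|,|\tilde p|\}\,\min\{1,|\ln(p/\tilde p)|\}.\tag{8}$$
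Thus $|s_n-\tilde s_n|\le e_n$, and (1) gives
$$X_{n+1}=\beta_1Z_n+O(e_n),\qquad S_{n+1}=\beta_0Z_n+O(e_n).\tag{9}$$
Similarly, for non-zero terms, the numbers $\ln(t_n^k/\tilde t_n^k)$, $k=1,\dots,4$, are equal up to $O(e_n)$ to
$$X_n,\qquad Y_n,\qquad Y_{n+1}-\beta_2Z_n,\qquad Z_{n+1}-\beta_2Z_n.\tag{10}$$

Let $t^h$ be the small term of step $n$, and let $t^k,t^m$ be two of the others. By pairwise independence, $t^m/t^k=c+c't^h/t^k$ with constants $c\neq0$ and $c'$. We have $|t^h/t^k|\lesssim\eta$ by (4), so by (8) this ratio differs between the two orbits by $O(e_{n+1})$. Since $|t^m/t^k|\asymp1$, we conclude:

> The three numbers in (10) that do not belong to the small term agree up to $O(e_{n+1})$.

*Two steps.* Fix an even $n\le2N-4$, and write $\equiv$ for equality up to $O(D_n+e_{n+4})$. By (9), $X_{n+1}\equiv S_{n+1}\equiv0$. Since $i\ge3$, step $n+2$ gives $Y_{n+2}\equiv X_{n+2}\equiv\beta_1Z_{n+1}$. So the four numbers (10) for step $n+1$ are, up to $\equiv$,
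$$0,\qquad Y_{n+1},\qquad\theta Z_{n+1},\qquad Z_{n+2}-\beta_2Z_{n+1}.$$
We claim that $Y_{n+1}\equiv Z_{n+1}\equiv Z_{n+2}\equiv0$.

- Let $i=3$. Step $n$ gives $Z_{n+1}\equiv0$, so the first and third numbers are $\equiv0$. As $j\in\{1,3\}$, one of them agrees with the second and the fourth. This proves the claim.
- Let $i=4$. Step $n$ gives $Y_{n+1}\equiv0$. As $j\in\{2,4\}$, the first and third numbers agree, so $Z_{n+1}\equiv0$. If $j=2$, the fourth agrees with them, so $Z_{n+2}\equiv0$. If $j=4$, the same reasoning one step later gives $\theta Z_{n+2}\equiv X_{n+2}\equiv0$.

It follows that $X_{n+2}\equiv Y_{n+2}\equiv S_{n+2}\equiv0$ as well, so $D_{n+2}\lesssim D_n+e_{n+4}$. Also $X_0=Z_0=S_0=0$, and step $0$ gives $D_0=|Y_0|\lesssim e_2$. With $D_{-2}=0$, we therefore have a constant $K$ such that
$$D_n\le K(D_{n-2}+e_{n+2}),\qquad n=0,2,\dots,2N-2.$$

*Counting.* Let $4K^2\eta\le1$. Then $D_n\le2Ke_{n+2}$ by induction, because the previous instance gives $KD_{n-2}\le2K^2\eta D_n\le D_n/2$. Iterating,
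$$|Y_0|\le(2K\eta)^N.$$
There are at most $3^{8N+4}$ sequences of signs. So, on a line where $x_0,z_0,s_0$ are fixed, the values of $\ln|y_0|$ at points of $E$ are covered by $3^{8N+4}$ intervals of length $(2K\eta)^N$. If $2K\eta<3^{-8}$, the total length tends to zero as $N\to\infty$. Since $E$ is a Borel set, Fubini's theorem gives $\ell(E)=0$. ∎

*Proof of Theorem 3.1(ii).* By Lemma 3.3, every orbit converging to the origin enters one of the four null sets of Lemma 3.4. The union of their preimages under the iterates of $g$ is null. ∎

## 4 Case study: the convection network

### 4.1 Description

We recall the data of the network from [1, 9]. Up to symmetry, it has equilibria $\xi_1,\dots,\xi_5$ and is the union $\Sigma$ of three cycles,
$$\mathcal C_{123}=[\xi_1\to\xi_2\to\xi_3],\qquad\mathcal C_{143}=[\xi_1\to\xi_4\to\xi_3],\qquad\mathcal C_{145}=[\xi_1\to\xi_4\to\xi_5].$$
The connection from $\xi_i$ to $\xi_j$ is $\kappa_{ij}$. Near $\xi_j$ the flow is $\dot u_{jk}=\lambda_{jk}u_{jk}$, $k=1,\dots,6$. The eigenvalues
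$$\lambda_{15},\ \lambda_{16},\ \lambda_{26},\ \lambda_{31},\ \lambda_{42},\ \lambda_{43},\ \lambda_{45},\ \lambda_{53}$$
are positive and all others are negative. Symmetry gives $\lambda_{35}=\lambda_{36}$, and $\lambda_{j2}=\lambda_{j3}$ for $j\le4$. For these $j$, the local flow multiplies the vector $\mathbf u_j=(u_{j2},u_{j3})$ by a scalar.

We treat the cycles $\mathcal C_{1l3}$, $l\in\{2,4\}$, together. Put $(a,b)=(5,6)$ if $l=2$, and $(a,b)=(6,5)$ if $l=4$. The coordinates have the following roles.

| node | radial | incoming | outgoing |
|---|---|---|---|
| $\xi_3$ | $u_{34}$ | $u_{36}$ | $u_{31}$ |
| $\xi_1$ | $u_{11}$ | $u_{14}$ | $u_{1a}$ |
| $\xi_l$ | $u_{la}$ | $u_{l1}$ | $u_{lb}$ |

After scaling, a trajectory enters the neighbourhood of $\xi_j$ through the section $H_j$ where the incoming coordinate is $1$. It leaves when the outgoing coordinate has modulus $1$. The global maps are
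$$\begin{array}{llll}
\psi_{31}:&\mathbf u_1=A\mathbf u_3,&u_{15}\propto u_{35}+u_{36},&u_{16}\propto u_{35}-u_{36},\\
\psi_{1l}:&\mathbf u_l=B_l\mathbf u_1,&u_{l4}\propto u_{14},&u_{lb}\propto u_{1b},\\
\psi_{l3}:&(u_{33},u_{31})^T=C_l\mathbf u_l,&u_{32}\propto u_{l1},&u_{35}\propto u_{l4}.
\end{array}$$
Here $A,B_l,C_l$ are invertible matrices and $\propto$ hides a non-zero constant. The constants may depend on which symmetric copy of the connection is followed. We assume:

**(G)** *The matrix $M=C_lB_lA$ has no zero entry.*

This is part of the genericity assumption in [9, Appendix A], where the entries of $M$ appear, up to a common factor, as $F_2,\dots,F_5$.

### 4.2 Stability of the cycles

Put $\mu=\lambda_{1b}/\lambda_{1a}$ and
$$\beta_1=\frac{\lambda_{l1}\lambda_{35}}{\lambda_{lb}\lambda_{31}}(1-\mu),\qquad
\beta_2=-\frac{\lambda_{32}}{\lambda_{31}}+\frac{\lambda_{35}\lambda_{12}}{\lambda_{31}\lambda_{1a}}+\frac{\lambda_{35}\lambda_{l2}}{\lambda_{31}\lambda_{lb}}(1-\mu).$$
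For passages near $\xi_4$ we also need
$$\nu=\frac{\lambda_{42}}{\lambda_{45}},\qquad\chi=-\frac{\lambda_{12}}{\lambda_{16}},\qquad\beta_3=\chi+\nu\frac{\lambda_{15}}{\lambda_{16}}.$$

**Theorem 4.1.** *Consider the cycle $\mathcal C_{1l3}$, $l\in\{2,4\}$, and assume (G).*

*(i) If $\mu\ge1$, or $\beta_2<0$, or $\beta_1+\beta_2<1$, then the cycle is c.u.*

*(ii) If*
$$\mu<1,\qquad\beta_2>0,\qquad\beta_1+\beta_2>1,\tag{11}$$
*then the cycle is f.a.s. and $\sigma(\kappa_{l3})=+\infty$.*

*(iii) For $l=2$, the condition $\beta_2>0$ follows from $\mu<1$. Under (11) the cycle is e.a.s., with $\sigma(\kappa_{12})=+\infty$ and $\sigma(\kappa_{31})=1/\mu-1$.*

*(iv) For $l=4$, under (11) the cycle is e.a.s. if $\nu<1$ and is not e.a.s. if $\nu>1$. With $h=\nu-1-\beta_3$ and $h_0=\beta_3(1/\mu-1)$,*
$$\sigma(\kappa_{14})=\begin{cases}1/\nu-1,&\nu\le1,\\-2(\nu-1),&\nu>1,\end{cases}$$
$$\sigma(\kappa_{31})=\begin{cases}\min\{1/\mu-1,\,-h/\nu\},&h\le0,\\[2pt]-\min\{2,\frac1{\beta_3}\}\min\{h,h_0\}-\min\{2,\frac{1+\mu}{\chi}\}\max\{h-h_0,0\},&h>0.\end{cases}$$

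*Proof. The return map.* On $H_3$ write $(x,y,z,s)=(u_{32},u_{33},u_{31},u_{35})$, and put $\rho=-\lambda_{35}/\lambda_{31}>0$. The trajectory reaches $H_1$ with $u_{15}\propto(s+1)|z|^\rho$ and $u_{16}\propto(s-1)|z|^\rho$. It therefore leaves $\xi_1$ with $|u_{1b}|\asymp|z|^{\rho(1-\mu)}$. If $\mu\ge1$, this is not small and the cycle is c.u.

Let $\mu<1$. Write $\simeq$ for equality up to a smooth non-vanishing function of $s\in[-\frac12,\frac12]$. The times $T_j$ spent near the three nodes satisfy
$$e^{-\lambda_{31}T_3}=|z|,\qquad e^{-\lambda_{1a}T_1}\simeq|z|^\rho,\qquad e^{-\lambda_{lb}T_l}\simeq|z|^{\rho(1-\mu)}.$$
The trajectory returns to $H_3$ at the point
$$x'\propto e^{\lambda_{l1}T_l},\qquad\begin{pmatrix}y'\\z'\end{pmatrix}=e^{\lambda_{32}T_3+\lambda_{12}T_1+\lambda_{l2}T_l}M\begin{pmatrix}x\\y\end{pmatrix},\qquad s'\propto e^{\lambda_{14}T_1+\lambda_{l4}T_l}.$$
This is a map $g$ of the form (1), with $\beta_1>0$ and $\beta_2$ as defined above and with $\beta_0>0$. It is a composition of local diffeomorphisms. Theorem 3.1(ii) now gives (i).

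If a point $p\in H_3$ and its image $g(p)$ are small, then so are the crossings between them. Indeed, those of $H_1$ and $H_l$ are bounded by positive powers of $|z|$, and the global maps are invertible. So under (11), Theorem 3.1(i) shows that for each $\delta>0$ almost every point of a small cube in $H_3$ lies in $\mathcal B_\delta$. This gives (ii). For $l=2$ and $\mu<1$, all three summands of $\beta_2$ are positive.

*The indices.* By (ii), up to a null set, a point near the origin of $H_1$ or $H_l$ lies in $\mathcal B_\delta$ if its crossings up to $H_3$ are below a certain constant. It does not if one of them exceeds another constant. Both constants depend on $\delta$. The crossings are small exactly when the following monomials are small:
$$\begin{array}{ll}
\text{on }H_2:&\text{none};\\
\text{on }H_4:&|\mathbf u_4|\,|u_{45}|^{-\nu};\\
\text{on }H_1:&|u_{1b}|\,|u_{1a}|^{-\mu}\quad\text{and, if }l=4,\quad|\mathbf u_1|\,|u_{16}|^{\beta_3}|u_{15}|^{-\nu}.
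\end{array}$$
In particular, $\sigma(\kappa_{12})=+\infty$.

As in [2, 8], we pass to logarithms. In the $\varepsilon$-cube of $H_1$, with the maximum norm, write
$$|\mathbf u_1|=\varepsilon^{1+P},\qquad|u_{1b}|=\varepsilon^{1+Q},\qquad|u_{1a}|=\varepsilon^{1+R}.$$
Normalised Lebesgue measure has density $2|\ln\varepsilon|^3\varepsilon^{2P+Q+R}$ on $P,Q,R\ge0$. So a polyhedron with non-empty interior occupies a fraction $\varepsilon^{I+o(1)}$ of the cube, where $I$ is the minimum on it of the *cost* $2P+Q+R$. A bound on a monomial is a linear inequality in $P,Q,R$. The constant in that bound shifts the inequality by $O(1/|\ln\varepsilon|)$, which does not affect $I$ in the limit. Hence the index is the least cost on the complement of the basin minus the least cost on the basin.

The same holds on $H_4$, with $|\mathbf u_4|=\varepsilon^{1+P}$, $|u_{45}|=\varepsilon^{1+Q}$ and cost $2P+Q$. There the basin is $1+P>\nu(1+Q)$. The two least costs are $\max\{1/\nu-1,0\}$ and $2\max\{\nu-1,0\}$, which gives $\sigma(\kappa_{14})$.

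On $H_1$ the basin is
$$1+Q>\mu(1+R)\qquad\text{and, if }l=4,\qquad P+\beta_3R-\nu Q>h.$$
Violating the first inequality costs $1/\mu-1$, and violating the second costs $\max\{-h/\nu,0\}$. If $l=2$ or $h\le0$, the least cost on the basin is zero, which gives the stated values.

If $l=4$ and $h>0$, the least cost on the complement is zero. To reach the basin we must raise $P+\beta_3R-\nu Q$ to $h$. Through $P$ this costs $2$ per unit. Through $R$ it costs $1/\beta_3$ per unit for the first $h_0$ units, until $R=1/\mu-1$. After that $Q$ must grow at rate $\mu$, and the cost per unit rises to $(1+\mu)/(\beta_3-\mu\nu)=(1+\mu)/\chi$. Taking the cheaper option at each stage gives the last formula.

The statements about e.a.s. follow from (E), since $\nu<1$ implies $h<0$. ∎

**Remark 4.2.** Hypothesis (G) is used only in (i), and it cannot be omitted there. If $M$ is diagonal, then
$$|z_{n+1}|\asymp|z_n|^{\beta_2}|z_{n-1}|^{\beta_2}|z_{n-2}|^{\beta_1},$$
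so the origin attracts whenever $\beta_2>0$ and $\beta_1+2\beta_2>1$. The polynomial vector field displayed in [9, Section 4] leaves each of its hyperplanes $x_i=0$ invariant, which forces two entries of $M$ to vanish. So part (i), like the argument in [9], concerns generic global maps and should not be applied to that truncation itself.

**Remark 4.3.** The value of $\sigma(\kappa_{31})$ printed in [9, Theorem 4.1] is $1-\mu$. The escaping set found there is the same as ours, namely $|u_{15}|\lesssim|u_{16}|^{1/\mu}$. Its area in the $\varepsilon$-square has order $\varepsilon^{1+1/\mu}$, so Definition 2.2 gives $1/\mu-1$. The formulas in (iv) likewise replace the finite indices in [9, Theorem 4.2]; the factors $2$ appear because $\mathbf u_j$ has two components. The conditions for c.u., f.a.s. and e.a.s. are unchanged.

### 4.3 The network

We finish by recovering the statements of [9, Theorems 4.7, 4.10 and 4.18]. The proof of Theorem 4.10 there also argues that $\Sigma$ is c.u. when all its cycles are. We do not treat that converse.

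The copies of $\kappa_{45}$ leave $\xi_4$ along the axes of the $\mathbf u_4$-plane. At $\xi_5$ the incoming coordinate is $u_{56}$ and the outgoing one is $u_{53}$. Each copy of $\kappa_{51}$ enters $\xi_1$ along a vector $\mathbf u^*$ of the $\mathbf u_1$-plane, and its global map gives $(u_{14},u_{15},u_{16})^T=L(u_{54},u_{55},u_{56})^T$. Besides (G) for both cycles, we make the generic assumptions that $L$ has no zero entry and that $B_4\mathbf u^*$ lies on neither axis.

**Corollary 4.4.**

*(i) The cycle $\mathcal C_{145}$ is c.u. At most one of the other two cycles is f.a.s., and if one is, then so is $\Sigma$.*

*(ii) Suppose that $\mathcal C_{1l3}$ satisfies (11). Put $\nu_2=1$ and $\nu_4=\min\{1,\beta_3\}$. Then $\Sigma$ is e.a.s. if $\nu<\nu_l$, and is not e.a.s. if $\nu>\nu_l$.*

*Proof.* (i) For $\mathcal C_{145}$ we repeat the argument of [9], which follows [11]. A trajectory that passes along $\kappa_{51}$ and $\kappa_{14}$ has $\mathbf u_4$ nearly parallel to $B_4\mathbf u^*$. The local flow preserves this direction, so the trajectory cannot leave along $\kappa_{45}$. Next, $\mu\ge1$ for at least one value of $l$, and that cycle is c.u. Finally, the basin of a cycle is contained in that of $\Sigma$.

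(ii) We apply (E). Both $\kappa_{23}$ and $\kappa_{43}$ enter $\xi_3$ along the $u_{36}$-axis. So almost every trajectory that follows either of them closely enough is attracted to $\mathcal C_{1l3}$. Thus the attracted fraction tends to $1$ on $\kappa_{23}$, $\kappa_{43}$ and $\kappa_{12}$. If $\nu<1$, the computation of the indices gives the same on $\kappa_{14}$ and $\kappa_{31}$.

If $\nu>1$, the fraction of the $\varepsilon$-cube in $H_4$ that follows $\kappa_{43}$ tends to zero. Only a fraction $O(\delta)$ has $\mathbf u_4$ close enough in direction to an axis to follow $\kappa_{45}$. So $\Sigma$ is not e.a.s.

It remains to consider $\kappa_{51}$ and $\kappa_{45}$. Fix $\eta>0$. On either section, all but a fraction $O(\eta)$ of the $\varepsilon$-cube enters the neighbourhood of $\xi_1$ with $\eta\lesssim|u_{15}/u_{16}|\lesssim1/\eta$. This is clear for $\kappa_{51}$. For $\kappa_{45}$, fix $u_{53}$. Then $u_{15}$ and $u_{16}$ are affine functions of $(u_{54},u_{55})$ whose corresponding coefficients have comparable moduli. The modulus of an affine function on a square is at least $\eta$ times its maximum outside a fraction $O(\eta)$, which gives the assertion.

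For these points $q=|u_{16}|$ tends to zero with $\varepsilon$, and they follow $\kappa_{1l}$ with $|u_{lb}|\asymp q^{1-\mu}$. If $l=2$, almost all of them are attracted. If $l=4$, they reach $H_4$ with $|\mathbf u_4||u_{45}|^{-\nu}\asymp q^{\beta_3-\nu}$. For $\nu<\beta_3$ they follow $\kappa_{43}$, and almost all are attracted. For $\nu>\beta_3$ they can follow neither $\kappa_{43}$ nor, by the proof of (i), $\kappa_{45}$. Letting $\eta\to0$ completes the proof. ∎

## 5 Conclusion

The stability of $\mathcal C_{123}$ and $\mathcal C_{143}$ can be decided from the return map itself. In the unstable range it is enough to examine the orbits that converge. Their cancellations have period at most two, and they confine one initial coordinate to a null set once the others are fixed.

Theorem 3.1 uses only the form (1), so it applies to any cycle with such a return map. The argument relies on (4), which says that at most one term can be small at a time. When a global map mixes three or more coordinates, several terms can be small together, and a different description of the patterns would be needed.
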